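\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
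\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Existential closedness for $p$-adic polylogarithms]
{Existential closedness for\\ $p$-adic multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existential closedness problem for Coleman's $p$-adic multiple polylogarithms in one variable. Consider a system of polynomial equations over $\C_p$ in several unknowns and their polylogarithms. We prove that it has a Zariski dense set of solutions as soon as no subsystem is overdetermined, after functional equations have been taken into account. This condition is equivalent to a Jacobian criterion, and it is necessary for the existence of a nondegenerate solution. There is no restriction on the prime, the weight, the number of unknowns, or the algebraic relations among them.
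\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

The existential closedness problem for a transcendental function asks which algebraic varieties meet its graph. For the complex exponential, Zilber \cite{Zil} conjectured that every \emph{free} and \emph{rotund} variety does. Freeness prevents a conflict with the functional equation. Rotundity is a list of dimension inequalities which says that no subsystem is overdetermined.

Cases of this conjecture were proved by Brownawell--Masser \cite{BM} and Aslanyan--Kirby--Mantova \cite{AKM} for varieties with a dominant projection, and by Mantova--Masser \cite{MM} for varieties whose additive projection is a curve. Gallinaro \cite{Gal} used tropical geometry to treat products of a linear space with a subvariety of a torus. Kirby proved a version for differential fields \cite{Kir1}, and a version in which the graph is \emph{blurred}, that is, replaced by a dense union of translates \cite{Kir2}. For the modular function, see \cite{AK,Asl}. Over $\C_p$, Eterovi\'c--Vermeulen \cite{EV} proved a closedness theorem for the blurred Tate uniformization.

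\subsection*{Motivation}

The $p$-adic multiple polylogarithms $\Li_{k_1,\dots,k_l}$ of Coleman \cite{Col} and Furusho \cite{Fur1} are single-valued, locally analytic functions on $\C_p\setminus\{0,1\}$. Together with the logarithm, they generate the coordinates of the unipotent Albanese map of $\mathbb P^1\setminus\{0,1,\infty\}$. The problem arises for them in two ways.
\begin{itemize}
\item \emph{A converse to Ax--Schanuel.} Intersections of larger than expected dimension with the graph of the unipotent Albanese map are explained by an Ax--Schanuel theorem; see \cite{Has,BCFN}. That theorem does not say whether the expected intersections exist.
\item \emph{Chabauty--Kim equations.} Kim's method \cite{Kim} confines integral points to zero sets of polynomials in these functions. It is natural to ask when such a system must have zeros over $\C_p$ for geometric reasons alone.
\end{itemize}
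We know of no earlier general existence theorem for systems in several unknowns that involve a polylogarithm of weight at least two, over $\C$ or over $\C_p$.

\subsection*{Main result}

Put $K=\C_p$ and $X=\mathbb P^1_K\setminus\{0,1,\infty\}$. Fix a branch $\log\colon K^\times\to K$ and integers $m,n\geq1$. Let $\fp$ be the free Lie algebra over $K$ on $e_0,e_1$ modulo brackets of length greater than $m$, and put
\[
\Pi=\exp\fp,\qquad \fg=\fp^n,\qquad G=\Pi^n .
\]
Let $j\colon X(K)\to\Pi(K)$ be the Coleman solution of
\[
dj=\Bigl(e_0\frac{dz}{z}+e_1\frac{dz}{z-1}\Bigr)j
\]
that is asymptotic to $z^{e_0}$ at $0$ \cite[Theorem~3.3]{Fur1}. The regular functions on $\Pi$ pull back to the polynomials in $\log z$ and the multiple polylogarithms of weight at most $m$. We also write $j\colon X^n(K)\to G(K)$ for the product map. It satisfies $dj=\Omega j$, where
\[
\Omega=\bigl(e_0\dlog x_i+e_1\dlog(1-x_i)\bigr)_{1\leq i\leq n}.
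\]

Let $Y\subseteq X^n$ be an irreducible subvariety. Let $M\subseteq(K(Y)^\times/K^\times)\otimes\Q$ be the span of the functions $x_i$ and $1-x_i$. For $v$ in the dual space $M^\vee$, put
\[
e(v)=\bigl(v(x_i)e_0+v(1-x_i)e_1\bigr)_{1\leq i\leq n}\in\fg .
\]
Let $\fu$ be the Lie algebra generated by $e(M^\vee)$, and let $U=\exp\fu$. By Lemma~\ref{lem:coset}, $j(Y(K))$ lies in a single coset $Uc$. The equations of this coset are the functional equations that hold on $Y$. If the $2n$ functions $x_i,1-x_i$ are multiplicatively independent modulo constants, then $U=G$ and we may take $c=1$. Put
\[
\Gamma=\{(x,\,j(x)c^{-1})\mid x\in Y(K)\}\subseteq Y\times U .
\]

For a subspace $A\subseteq M$, let $\fn_A$ be the ideal of $\fu$ generated by $e(A^\perp)$, and put $U_A=U/\exp\fn_A$. Let $K_A$ be the algebraic closure in $K(Y)$ of the field generated over $K$ by the functions whose classes lie in $A$.

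Now let $V\subseteq Y\times U$ be an irreducible subvariety that dominates $Y$. Let $u\in U(K(V))$ be the second projection, and let $u_A$ be its image in $U_A$. We call $V$ \emph{rotund} if
\[
\td_K K_A(u_A)\geq\dim U_A\qquad\text{for every subspace }A\subseteq M .
\]
A smooth point of $V$ is \emph{transversal} if the form $du\,u^{-1}-\Omega$ maps the tangent space of $V$ at that point onto $\fu$.

\begin{theointro}[Existential closedness]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The variety $V$ is rotund.
\item[(b)] The variety $V$ has a transversal point.
\item[(c)] The transversal points of $V$ that lie on $\Gamma$ are Zariski dense in $V$.
\end{enumerate}
\end{theointro}

Condition (b) is checked by differentiating the equations formally. An arbitrary system reduces to this setting: take an irreducible component, let $Y$ be the closure of its projection, intersect with $Y\times Uc$, and repeat.

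As an application, we obtain a theorem of Picard type in several variables.

\begin{corintro}\label{cor:image}
Let $Y$ be smooth of dimension $d$. Let $f_1,\dots,f_d$ be polynomials in the logarithms and multiple polylogarithms of $x_1,\dots,x_n$, with coefficients regular on $Y$. Suppose that they are algebraically independent over $K(Y)$ and that $df_1\wedge\dots\wedge df_d$ is not identically zero. Then the image of $(f_1,\dots,f_d)\colon Y(K)\to K^d$ contains a nonempty Zariski open set.
\end{corintro}

\subsection*{Method and limitations}

We look for solutions near the boundary of $V$. There $j$ is a polynomial in the logarithms of local parameters $s_1,\dots,s_r$, with analytic coefficients. The proof has three steps.
\begin{enumerate}
\item Frobenius invariance shows that the logarithms of the local monodromies at $0$, $1$ and $\infty$ sum to zero. As a result, the monodromy along a valuation depends linearly on the valuation, although $G$ is not commutative for $m\geq2$.
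\item We solve the system in convergent Puiseux series, treating the $\log s_k$ as additional unknowns $\ell_k$. The order in which the equations are solved is given by a flag in $M$ that minimizes a sum of transcendence degrees.
\item We solve the remaining equations $\log s_k=\ell_k(s)$ on an affinoid torus.
\end{enumerate}
The search for transversal directions at the boundary is in the spirit of \cite{Gal}, and the minimization resembles the min--max formula for degrees of determinants in \cite{Hir}. The transcendence input is a form of the theorems of Ax \cite{Ax} and Bl\'azquez-Sanz--Casale--Freitag--Nagloo \cite{BCFN}. The last step is a $p$-adic counterpart of the dominant case of \cite{BM}.

That step uses the fact that the kernel of $\log$ contains elements of arbitrarily small absolute value, so we make no claim about complex polylogarithms. We also do not control the field of definition of the solutions.

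\subsection*{Organization of the paper}

Section~\ref{sec:local} gives the local expansions and carries out the third step. Section~\ref{sec:monodromy} studies the groups $U_A$. Section~\ref{sec:ax} contains the transcendence statements and the equivalence of (a) and (b). Section~\ref{sec:valuations} chooses the flag and the valuations. Section~\ref{sec:solutions} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:applications} gives applications.

\subsection*{Notation}

Subvarieties are locally closed. Transcendence degrees are over $K$ unless another field is indicated. Unipotent groups are regarded as matrix groups. Their quotient maps by closed subgroups admit algebraic sections. We put $\delta(A)=\dim U_A$.

Suppose that a finite-dimensional $\Q$-vector space $M'$ maps to $(F^\times/L^\times)\otimes\Q$ for a field extension $F/L$. For $D\in\Der(F/L)$, we define $v_D\in M'^\vee\otimes F$ by $v_D(f)=Df/f$. Thus $\Omega(D)=e(v_D)$.

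\section{Local expansions}\label{sec:local}

\subsection{Convergent Puiseux series}

Order $\Q^r$ so that a vector is positive when its last nonzero coordinate is positive. Consider monomials $s^\gamma=s_1^{\gamma_1}\cdots s_r^{\gamma_r}$ with $\gamma\in\Q^r$. The \emph{chart} of level $\nu\geq1$ has coordinates
\[
q_k=s_k^{1/\nu}/s_{k-1}\qquad(1\leq k\leq r,\ s_0=1).
\]
Let $R_\nu$ be the ring of power series over $K$ in $q_1,\dots,q_r$ that converge near $0$. We have $s^\gamma=\prod q_k^{c_k}$, where $c_k=\nu(\gamma_k+c_{k+1})$ and $c_{r+1}=0$. Hence $R_\nu\subseteq R_{\nu'}$ when $\nu\mid\nu'$, and each $s^\gamma$ with $\gamma>0$ lies in the maximal ideal of some $R_\nu$. Put
\[
\bO_r=\bigcup_\nu R_\nu,\qquad \bS_r=\Frac\bO_r .
\]
Then $K=\bS_0\subset\bS_1\subset\cdots$.

\begin{lemma}\label{lem:puiseux}
Every nonzero $f\in\bS_r$ is the product of a monomial $s^\gamma$ and a unit of $\bO_r$. The field $\bS_r$ is algebraically closed.
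\end{lemma}

\begin{proof}
By Dickson's lemma, a nonzero $f\in R_\nu$ is a finite sum $\sum s^\gamma f_\gamma$ with distinct $\gamma$ and with $f_\gamma\in R_\nu^\times$. Dividing by the monomial of least exponent leaves a unit of $\bO_r$. So $\bO_r$ is a valuation ring with value group $\Q^r$ and residue field $K$. It is henselian, because the rings $R_\nu$ are. A henselian field with divisible value group and algebraically closed residue field of characteristic zero is algebraically closed.
\end{proof}

We write $\val(f)=\gamma$ and $\val_k(f)=\gamma_k$. The derivations $\partial_k=s_k\,\partial/\partial s_k$ act on $\bS_r$ with common field of constants $K$. Moreover, $\partial_kf/f\equiv\val_k(f)$ modulo the maximal ideal of $\bO_r$.

In a chart of sufficiently divisible level, finitely many elements of $\bS_r$ can be evaluated at every $q\in(K^\times)^r$ close enough to $0$. We call these $q$ \emph{small points}. By Lemma~\ref{lem:puiseux}, a nonzero element vanishes at no small point.

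\begin{proposition}\label{prop:logeq}
Let $\ell_1,\dots,\ell_r\in\bS_r$. In every chart of sufficiently divisible level, the system
\[
\log s_k=\ell_k\qquad(1\leq k\leq r)
\]
has solutions arbitrarily close to $0$.
\end{proposition}

\begin{proof}
The vectors $(\log s_k)$ and $(\log q_k)$ differ by an invertible rational matrix. Substitute $q=\alpha y$ with $\alpha\in K^\times$ small. The system becomes $\log y_k=g_k(y)$, where the $g_k$ are analytic on the affinoid torus $T=\{|y_1|=\dots=|y_r|=1\}$.

Choose a power $N$ of $p$ with $\|Ng_k\|<|p|^2$ for all $k$, and define
\[
\psi\colon T\to T,\qquad \psi(y)=\bigl(y_k^N\exp(-Ng_k(y))\bigr)_k .
\]
The reduction of $\psi$ is the finite map $y\mapsto y^N$. Hence $\psi$ is finite by \cite[6.3.5, Theorem~1]{BGR}. Since $T$ is irreducible, $\psi$ is surjective. Any $y$ with $\psi(y)=(1,\dots,1)$ is a solution.
\end{proof}

\subsection{Monodromy at the cusps}

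Put $e_\infty=-e_0-e_1$, and use the local parameters $z_0=z$, $z_1=1-z$ and $z_\infty=1/z$.

\begin{lemma}\label{lem:cusps}
For $a\in\{0,1,\infty\}$, there are $t_a\in\fp$ and a $\Pi$-valued function $h_a$, analytic at $0$, such that
\[
j(z)=h_a(z_a)\exp(\log z_a\cdot t_a)
\]
near $a$. Moreover,
\begin{equation}\label{eq:special}
t_0+t_1+t_\infty=0 .
\end{equation}
\end{lemma}

\begin{proof}
The Coleman solution asymptotic to $z_a^{e_a}$ at $a$ is $j\Phi_a^{-1}$ for a constant $\Phi_a\in\Pi(K)$. Here $\Phi_0=1$, and $\Phi_1=\Phi(e_0,e_1)$ is the $p$-adic associator \cite[\S3.1]{Fur1}. The substitution $z\mapsto z/(z-1)$ gives $\Phi_\infty=\Phi(e_0,e_\infty)$. This proves the expansion with $t_a=\Phi_a^{-1}e_a\Phi_a$.

Equation~\eqref{eq:special} is one of Drinfeld's relations for $\mathrm{GRT}_1$ \cite[\S5]{Dri}. The associator $\Phi$ belongs to this group by \cite{Unv} and \cite[Proposition~3.1]{Fur2}. We recall the direct reason for \eqref{eq:special}.

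The element $\Phi_a$ represents the Frobenius-invariant path from the tangential base point at $0$ to the one at $a$; see \cite{Bes} and \cite[\S2.1]{Fur2}. Frobenius multiplies the logarithm of local monodromy by $p^{-1}$. Hence every $t_a$ has Frobenius eigenvalue $p^{-1}$. The sum of the $t_a$ lies in $[\fp,\fp]$, where the eigenvalues are $p^{-k}$ with $k\geq2$. So the sum is zero.
\end{proof}

For $v\in M^\vee$, put
\[
t(v)=\bigl(v(x_i)t_0+v(1-x_i)t_1\bigr)_{1\leq i\leq n}\in\fg .
\]

\begin{lemma}\label{lem:expansion}
Let $y\in Y(\bS_r)$, and define $v_k\in M^\vee$ by $v_k(f)=\val_k f(y)$ for monomials $f$ in the $x_i$ and $1-x_i$. Then the $t(v_k)$ commute, and there is $H\in G(\bO_r)$ such that, at small points,
\[
j(y)=H\exp\Bigl(\sum_{k=1}^r\log s_k\cdot t(v_k)\Bigr).
\]
\end{lemma}

\begin{proof}
We work in the $i$-th factor. If $y_i$ and $1-y_i$ are units of $\bO_r$, then $j(y_i)$ is analytic at $q=0$, and the $i$-th components of all $t(v_k)$ vanish.

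Otherwise $z_a(y_i)=s^\gamma f$ for some cusp $a$, some $\gamma>0$ and some unit $f$. Since $\log f\in\bO_r$, Lemma~\ref{lem:cusps} expresses $j(y_i)$ as an element of $\Pi(\bO_r)$ times $\exp(\sum_k\gamma_k\log s_k\cdot t_a)$. For $a=0,1,\infty$, the pair $(v_k(x_i),v_k(1-x_i))$ equals $(\gamma_k,0)$, $(0,\gamma_k)$ and $(-\gamma_k,-\gamma_k)$, respectively. So the $i$-th component of $t(v_k)$ is $\gamma_kt_a$. For $a=\infty$ this uses \eqref{eq:special}.
\end{proof}

\section{Monodromy groups}\label{sec:monodromy}

We use the following part of Berkovich's theorem \cite[Theorem~1.6.1]{Ber}. Every smooth $K$-analytic space carries a sheaf of algebras of locally analytic functions, and these sheaves are stable under differentiation and pullback. On a connected space, a section with zero differential is constant. Coleman's iterated integrals on $X$ are global sections of this sheaf; see also \cite[\S12]{KL} for the comparison.

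\begin{lemma}\label{lem:coset}
The coset $Uj(x)$ is independent of $x\in Y(K)$.
\end{lemma}

\begin{proof}
Let $f$ be a regular function on the affine variety $U\backslash G$. The pullback of $f\circ j$ to a resolution of singularities of $Y$ is a global section of Berkovich's sheaf. Its differential vanishes, because $dj\,j^{-1}=\Omega$ takes values in $\fu$ on $Y$. So it is constant.
\end{proof}

Fix $c$ in this coset, and put $\tau=\Ad(c)\circ t\colon M^\vee\to\fg$.

\begin{lemma}\label{lem:commute}
Let $\rho$ be $e$ or $\tau$. Then $[\rho(v),\rho(v')]=0$ in each of the following cases.
\begin{enumerate}
\item Both $v$ and $v'$ come from one valuation of $K(Y)$, trivial on $K$, by composition with homomorphisms from its value group to $\Q$.
\item We have $v=v_D$ and $v'=v_{D'}$ for $K$-derivations $D,D'$ from $K(Y)$ to an extension field.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, for each $i$, the pairs $(v(x_i),v(1-x_i))$ and $(v'(x_i),v'(1-x_i))$ lie on one line through the origin. So the $i$-th components of $\rho(v)$ and $\rho(v')$ are proportional.
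\end{proof}

\begin{lemma}\label{lem:conjugate}
If $v\in M^\vee$ comes from a divisorial valuation of $K(Y)/K$, then $\tau(v)$ is conjugate to $e(v)$ under $U(K)$.
\end{lemma}

\begin{proof}
On a smooth model, take a germ of a curve that is transversal to the divisor at a general point. It gives $y\in Y(\bS_1)$ with $v_1=v$. By Lemma~\ref{lem:expansion},
\[
j(y)c^{-1}=H\exp(\log s_1\cdot\tau(v))\qquad\text{with }H\in G(\bO_1).
\]
The small points with $\log s_1=0$ accumulate at $0$, and $H$ takes values in $U$ at these points. Hence $H(0)\in U(K)$. The differential equation for $j$ gives
\[
\partial_1H\,H^{-1}+\Ad(H)\tau(v)=\Omega(\partial_1).
\]
At the origin, this reads $\Ad(H(0))\tau(v)=e(v)$.
\end{proof}

\begin{definition}
The \emph{closure} of a subspace $A\subseteq M$ is $M\cap\bigl((K_A^\times/K^\times)\otimes\Q\bigr)$. We call $A$ \emph{closed} if it equals its closure.
\end{definition}

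Passing to the closure does not change $K_A$. The subspaces $0$ and $M$ are closed, with $K_0=K$ and $K_M=K(Y)$.

\begin{proposition}\label{prop:ideal}
If $A$ is closed, then each of $e(A^\perp)$ and $\tau(A^\perp)$ generates $\fn_A$ as a Lie algebra.
\end{proposition}

\begin{proof}
A function outside $K_A$ has nonzero value at some divisorial valuation that is trivial on $K_A$. Since $A$ is closed, these valuations span $A^\perp$. Let $v$ be one of them, and let $\rho$ be $e$ or $\tau$.

The residue field of $v$ is finitely generated over $K_A$. Extend any divisorial valuation of $K_A/K$ to a discrete valuation of this residue field, and compose it with $v$. The result is a valuation with two components $v,v'$. By Lemma~\ref{lem:commute}, $\rho(v')$ commutes with $\rho(v)$. The restrictions to $A$ of the elements $v'$ obtained in this way span $A^\vee$. Therefore
\[
[\rho(M^\vee),\rho(v)]\subseteq[\rho(A^\perp),\rho(v)].
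\]
It follows that $\rho(M^\vee)$ normalizes the Lie algebra generated by $\rho(A^\perp)$.

By Lemma~\ref{lem:conjugate}, $\tau(M^\vee)$ lies in $\fu$ and has the same image in $\fu/[\fu,\fu]$ as $e(M^\vee)$. So it generates the nilpotent algebra $\fu$. Thus both algebras in the statement are ideals of $\fu$. They have conjugate generators by Lemma~\ref{lem:conjugate}, so both equal $\fn_A$.
\end{proof}

We now expand $j$ at points of a quotient of $Y$. Let $A$ be closed. Since $K_A$ is algebraically closed in $K(Y)$, there are a dense open set $Y_A\subseteq Y$ and a surjection $Y_A\to Z_A$ with irreducible fibers, where $K(Z_A)=K_A$. We may assume that the functions in a basis of $A$ come from $Z_A$. Lemma~\ref{lem:coset}, applied to the fibers, shows that $jc^{-1}$ induces a map
\[
j_A\colon Z_A(K)\to U_A(K).
\]

Let $\iota\colon K_A\to\bS_r$ be a $K$-embedding, viewed as a point of $Z_A(\bS_r)$. Put $v_k=\val_k\circ\,\iota\in A^\vee$. By Proposition~\ref{prop:ideal}, $\tau(v_k)$ is well defined in $\fu/\fn_A$. Lift $\iota$ to $Y_A(\bS_r)$ and apply Lemma~\ref{lem:expansion}. We find that the $\tau(v_k)$ commute, and that there is a unique $H\in U_A(\bO_r)$ such that the polynomial
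\begin{equation}\label{eq:J}
J_\iota(\lambda_1,\dots,\lambda_r)=H\exp\Bigl(\sum_{k=1}^r\lambda_k\tau(v_k)\Bigr)
\end{equation}
satisfies $j_A(\iota)=J_\iota(\log s_1,\dots,\log s_r)$ at small points.

\begin{remark}\label{rem:compatible}
Let $A'\supseteq A$ be closed, and let $\iota'\colon K_{A'}\to\bS_{r'}$ extend $\iota$, with $r'\geq r$. By uniqueness, the image of $J_{\iota'}(\lambda_1,\dots,\lambda_{r'})$ in $U_A$ is $J_\iota(\lambda_1,\dots,\lambda_r)$.
\end{remark}

\section{Functional transcendence}\label{sec:ax}

The next statement is a unipotent case of Ax--Schanuel. We need it over a general base field, so we include a proof, following the methods of \cite{Ax,BCFN}.

\begin{proposition}\label{prop:ax}
Let $K\subseteq L\subseteq F$ be fields, with $F/L$ finitely generated. Let $M'$ be a finite-dimensional $\Q$-vector space with a linear map to $(F^\times/L^\times)\otimes\Q$. Let $\fh$ be a nilpotent Lie algebra over $K$, and let $\rho\colon M'^\vee\to\fh$ be $\Q$-linear. Assume that the $\rho(v_D)$, for $D\in\Der(F/L)$, commute with each other. For $h\in(\exp\fh)(F)$, put
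\[
\cD=\{D\in\Der(F/L)\mid Dh\,h^{-1}=\rho(v_D)\}.
\]
Let $C$ be the field of constants of $\cD$, let $B\subseteq M'$ be the preimage of $(C^\times/L^\times)\otimes\Q$, and let $\fm$ be the Lie algebra generated by $\rho(B^\perp)$. Then the coset $(\exp\fm)h$ is defined over $C$, and
\[
\td_CF=\dim\fm+\dim_F\cD .
\]
\end{proposition}

\begin{proof}
For $D\in\cD$, we have $Dh\,h^{-1}\in\fm\otimes F$. So $\cD$ kills the coordinates of the coset, which is the first assertion. After multiplying $h$ on the right by a $C$-point, we may assume that $h\in(\exp\fm)(F)$. Define
\[
\vartheta\colon\Der(F/C)\to\fm\otimes F,\qquad
\vartheta(D)=\Ad(h^{-1})\bigl(Dh\,h^{-1}-\rho(v_D)\bigr).
\]
The kernel is $\cD$, so we must show that the image $I$ is all of $\fm\otimes F$.

The form $D\mapsto\rho(v_D)$ is closed and has commuting values. Hence $\vartheta$ is a gauge transform of a flat connection form, and
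\[
D\vartheta(D')-D'\vartheta(D)-\vartheta([D,D'])+[\vartheta(D),\vartheta(D')]=0 .
\]
Taking $D\in\cD$ shows that $I$ is stable under $\cD$. So $I$ is defined over $C$, and is therefore stable under $\Der(F/C)$. The same identity now shows that $I$ is a Lie subalgebra.

Suppose that $I$ is proper. Since $\fm$ is nilpotent, some nonzero linear form $\mu$ on $\fm\otimes C$ kills both $I$ and $[\fm,\fm]$. Let $f_k\in M'$ lift a basis of $M'/B$, with dual basis $f_k^\vee$ of $B^\perp$. The equation $\mu\circ\vartheta=0$ says that
\[
\sum_k\mu(\rho(f_k^\vee))\dlog f_k
\]
is exact in $\Omega^1_{F/C}$. Taking residues gives $\sum_k\mu(\rho(f_k^\vee))w(f_k)=0$ for every divisorial valuation $w$ of $F/C$. These valuations span $B^\perp$, because $C$ is algebraically closed in $F$. So $\mu$ kills the generators of $\fm$ as well as $[\fm,\fm]$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ab}
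The variety $V$ is rotund if and only if it has a transversal point.
\end{proposition}

\begin{proof}
Put $F=K(V)$. Transversality is a Zariski open condition. So a transversal point exists if and only if the map
\[
\Der(F/K)\to\fu\otimes F,\qquad D\mapsto Du\,u^{-1}-e(v_D),
\]
is surjective. Modulo $\fn_A$, this map kills $\Der(F/K_A(u_A))$. Hence surjectivity implies rotundity.

Conversely, apply Proposition~\ref{prop:ax} with $L=K$, $M'=M$, $\rho=e$ and $h=u$. The subspace $B$ is closed, so $\fm=\fn_B$ by Proposition~\ref{prop:ideal}, and $C\supseteq K_B(u_B)$. If $V$ is rotund, then
\[
\dim V=\td C+\dim\fn_B+\dim\cD\geq\dim U+\dim\cD .
\]
Since $\cD$ is the kernel of our map, the map is surjective.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $A$ be closed, and let $\iota\colon K_A\to\bS_r$ be a $K$-embedding for which $v_1,\dots,v_r\in A^\vee$ are linearly independent. For indeterminates $\lambda=(\lambda_1,\dots,\lambda_r)$, we have
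\[
\td\,\iota(K_A)\bigl(J_\iota(\lambda)\bigr)\geq\delta(A)+r .
\]
\end{lemma}

\begin{proof}
Consider the derivations $\nabla_k=\partial_k+\partial/\partial\lambda_k$ of $\bS_r(\lambda)$. By \eqref{eq:J} and the differential equation for $j$,
\[
\nabla_kJ_\iota\,J_\iota^{-1}=\partial_kH\,H^{-1}+\Ad(H)\tau(v_k)=e(v_{\nabla_k})
\quad\text{modulo }\fn_A .
\]
Let $F$ be the field in the statement. Apply Proposition~\ref{prop:ax} to $F/K$, with $M'=A$, $\fh=\fu/\fn_A$, $\rho=e$ and $h=J_\iota(\lambda)$. The commutation hypothesis follows from Lemma~\ref{lem:commute}, after extending derivations from $K_A$ to $K(Y)$.

The restrictions of the $\nabla_k$ to $F$ belong to $\cD\otimes_F\bS_r(\lambda)$. They are linearly independent, because $v_{\nabla_k}$ reduces to $v_k$ modulo the maximal ideal of $\bO_r$. Hence $\dim\cD\geq r$. They kill $C$ but no nonconstant element of $\bS_r$. So $B=0$ and $\fm=\fu/\fn_A$, and the inequality follows.
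\end{proof}

\section{Choosing valuations}\label{sec:valuations}

Throughout this section, $V$ is rotund and $\dim V=\dim U$. We put $F=K(V)$.

\subsection{A flag of minimal cost}

\begin{definition}
A \emph{flag} is a nondecreasing sequence $(A_i)_{i\in\Z}$ of closed subspaces of $M$, with $A_i=0$ for $i\leq0$ and $A_i=M$ for large $i$. Put $F_i=K_{A_{i+1}}(u_{A_i})$. The \emph{cost} of the flag is
\[
\sum_{i\in\Z}\bigl(\td F_i-\delta(A_i)\bigr).
\]
\end{definition}

Every term is nonnegative, by rotundity. The terms vanish for $i<0$, where $F_i=K$. They also vanish when $A_i=M$, where $F_i=F$. We fix a flag of minimal cost and an index $\kappa\geq1$ with $A_\kappa=M$. Put
\[
M_i=A_i/A_{i-1},\qquad \fu_i=\fn_{A_{i-1}}/\fn_{A_i},\qquad U_i=\exp\fu_i .
\]
These objects have the following properties.
\begin{itemize}
\item The map $\tau$ induces $\tau_i\colon M_i^\vee=A_{i-1}^\perp/A_i^\perp\to\fu_i$.
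\item The space $M_{i+1}$ maps to $(F_i^\times/F_{i-1}^\times)\otimes\Q$.
\item After choosing a section $\sigma_i$ of $U_{A_i}\to U_{A_{i-1}}$, we can write
\[
u_{A_i}=\sigma_i(u_{A_{i-1}})\,u_i\qquad\text{with }u_i\in U_i(F_i).
\]
\end{itemize}

We make the successive extensions $F_i/F_{i-1}$ independent of each other by setting
\[
\widetilde F=\Frac(F_0\otimes_K\dots\otimes_KF_\kappa),\qquad
\widetilde L=\Frac(F_{-1}\otimes_K\dots\otimes_KF_{\kappa-1}).
\]
We embed $\widetilde L$ in $\widetilde F$ factor by factor, and we place $u_i$ and $M_{i+1}$ in the factor $F_i$ of $\widetilde F$. With $\cT_i=\Der(F_i/F_{i-1})\otimes_{F_i}\widetilde F$, we have $\Der(\widetilde F/\widetilde L)=\bigoplus_{i=0}^\kappa\cT_i$. Define
\[
\Psi\colon\bigoplus_{i=0}^\kappa\cT_i\to\bigoplus_{i=1}^\kappa\fu_i\otimes\widetilde F,\qquad
(D_i)\mapsto\bigl(u_i^{-1}D_iu_i-\tau_i(v_{D_{i-1}})\bigr)_i .
\]
Both sides have dimension $\dim U$.

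\begin{proposition}\label{prop:psi}
The map $\Psi$ is bijective.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:ax} to $\widetilde F/\widetilde L$ with
\[
M'=\bigoplus M_i,\qquad\fh=\bigoplus\fu_i,\qquad\rho=-\bigoplus\tau_i,\qquad h=(u_i^{-1})_i .
\]
The commutation hypothesis follows from Lemma~\ref{lem:commute}, since derivations of $F_{i-1}/F_{i-2}$ extend to $F$. Here $\cD=\ker\Psi$. Suppose that $\cD\neq0$. Then
\begin{equation}\label{eq:deficit}
\td_{\widetilde L}C<\codim\fm .
\end{equation}
We will use $B$ and $\fm$ to construct a flag of smaller cost.

\emph{Graded pieces.} Let $B_i$ be the image in $M_i$ of $B\cap(M_1\oplus\dots\oplus M_i)$. Let $\fm_{\leq i}$ be the projection of $\fm$ to $\fu_1\oplus\dots\oplus\fu_i$, and put $\fm_i=\fm_{\leq i}\cap\fu_i$. Writing $\codim\fm_i$ for the codimension in $\fu_i$, we have $\sum\codim\fm_i=\codim\fm$. Moreover,
\begin{equation}\label{eq:contains}
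\tau_i(B_i^\perp)\subseteq\fm_i .
\end{equation}
Indeed, extend an element of $B_i^\perp$ by zero on $M_1,\dots,M_{i-1}$. The result kills $B\cap(M_1\oplus\dots\oplus M_i)$, so it extends to an element of $B^\perp$.

\emph{Transcendence degrees.} For $0\leq i\leq\kappa$, let $b_i$ be the transcendence degree over $F_{i-1}$ of the subfield of $F_i$ generated by $B_{i+1}$ and the coset $u_i\exp\fm_i$. Here $B_{\kappa+1}=0$ and $\fm_0=\fu_0=0$.

Let $\widetilde L_i$ be generated by $\widetilde L$ and the factors $F_0,\dots,F_i$ of $\widetilde F$, and put $C_i=C\cap\widetilde L_i$. The field $C_i$ contains representatives of $B\cap(M_1\oplus\dots\oplus M_{i+1})$ and the coordinates of the coset $(u_1,\dots,u_i)\exp\fm_{\leq i}$. Together with $\widetilde L_{i-1}$, these determine $B_{i+1}$ and $u_i\exp\fm_i$. The factor $F_i$ is linearly disjoint from $\widetilde L_{i-1}$ over its subfield $F_{i-1}$. Hence
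\[
\td_{C_{i-1}}C_i\geq\td_{\widetilde L_{i-1}}C_i\widetilde L_{i-1}\geq b_i .
\]
With \eqref{eq:deficit}, this gives
\begin{equation}\label{eq:negative}
\sum_{i=0}^\kappa(b_i-\codim\fm_i)<0 .
\end{equation}

\emph{The new flag.} For $1\leq i\leq\kappa$, let $A_i'$ be the closure of the preimage of $B_i$ in $A_i$. For other $i$, put $A_i'=A_i$. Then $A_{i-1}\subseteq A_i'\subseteq A_i$. So $(A_i')$ is a flag, and its fields satisfy $F_{i-1}\subseteq F_i'$. By Proposition~\ref{prop:ideal} and \eqref{eq:contains}, we have $\fn_{A_i'}/\fn_{A_i}\subseteq\fm_i$. Therefore
\begin{align*}
\td_{F_{i-1}}F_i'&\leq b_i+\dim\fm_i-\dim(\fn_{A_i'}/\fn_{A_i})\\
&=b_i-\codim\fm_i+\delta(A_i')-\delta(A_{i-1}).
\end{align*}
Equivalently,
\[
\td F_i'-\delta(A_i')\leq\bigl(\td F_{i-1}-\delta(A_{i-1})\bigr)+(b_i-\codim\fm_i).
\]
Sum over $0\leq i\leq\kappa$. By \eqref{eq:negative}, the flag $(A_i')$ has smaller cost than $(A_i)$, a contradiction.
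\end{proof}

\subsection{From tangent directions to valuations}

Let $F'/E$ be a finitely generated extension of characteristic zero and of transcendence degree $d$. A \emph{full valuation} of $F'/E$ is a valuation $w=(w^1,\dots,w^d)$, trivial on $E$, whose value group is $\Z^d$ with the order of Section~\ref{sec:local}.

\begin{lemma}\label{lem:residue}
Let $M'$ be a finite-dimensional $\Q$-vector space mapping to $(F'^\times/E^\times)\otimes\Q$, and let $\xi\in\bigwedge^dM'$. Suppose that $\xi(w^1,\dots,w^d)=0$ for every full valuation $w$. Then $\dlog\xi=0$ in $\Omega^d_{F'/E}$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. For $d>0$, we may assume that $E$ is algebraically closed. Choose a smooth projective model $Z$ and a simple normal crossings divisor $\Delta$ containing the divisors of all functions involved. A point where $d$ components of $\Delta$ meet defines a full valuation $w$. The iterated residue of $\dlog\xi$ at this point is $\pm\xi(w^1,\dots,w^d)=0$.

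These data descend to a subfield of $\C$, so we may use Deligne's mixed Hodge structure on $H^d(Z\setminus\Delta)$ \cite[\S3.2]{Del}. The class of $\dlog\xi$ lies in $F^d$. It is $(2\pi i)^d$ times a rational class, so it also lies in $\overline F{}^d$. By the vanishing of the iterated residues, it lies in $W_{2d-1}$. But $F^d\cap\overline F{}^d\cap W_{2d-1}=0$. Since logarithmic forms inject into cohomology, $\dlog\xi=0$.
\end{proof}

\begin{proposition}\label{prop:valuations}
Put $E_0=K$. For $1\leq i\leq\kappa$, there are an abelian subalgebra $\ft_i\subseteq\fu_i$ and a full valuation $w_i$ of $F_{i-1}/E_{i-1}$ with the following properties, where
\[
E_i=F_{i-1}(u_i\exp\ft_i),\qquad d_i=\td_{E_{i-1}}F_{i-1}.
\]
\begin{enumerate}
\item The elements $\tau_i(w_i^1),\dots,\tau_i(w_i^{d_i})$ form a basis of $\ft_i$.
\item The coset $u_i\exp\ft_i$ is a generic point of $U_i/\exp\ft_i$ over $F_{i-1}$.
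\end{enumerate}
In particular, $\td E_i=\delta(A_i)$, and $F$ is algebraic over $E_\kappa$.
\end{proposition}

\begin{proof}
Once $E_i$ is defined, put $\cT_i'=\Der(F_i/E_i)\otimes_{F_i}\widetilde F$. We construct the data by induction, keeping the map
\[
\Psi_i\colon\cT_i'\oplus\cT_{i+1}\oplus\dots\oplus\cT_\kappa\to
(\fu_{i+1}\oplus\dots\oplus\fu_\kappa)\otimes\widetilde F
\]
induced by $\Psi$ bijective. The map $\Psi_0=\Psi$ is bijective by Proposition~\ref{prop:psi}.

Suppose that $\Psi_{i-1}$ is bijective, and put $d=d_i$. Choose a basis $D_1,\dots,D_d$ of $\Der(F_{i-1}/E_{i-1})$, and choose bases of $\Der(F_k/F_{k-1})$ and $\fu_k$ for $k\geq i$. The first $d$ columns of $\Psi_{i-1}$ are the vectors $-\tau_i(v_{D_l})$. The other columns have entries in $R=F_i\otimes_K\dots\otimes_KF_\kappa$. Thus
\[
\det\Psi_{i-1}=\xi(v_{D_1},\dots,v_{D_d})\qquad\text{for some }\xi\in\bigl(\textstyle\bigwedge^dM_i\bigr)\otimes_\Q R .
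\]
Expand $\xi$ in a $\Q$-basis of $R$. Since the determinant is nonzero, some coefficient has nonzero image under $\dlog$. Lemma~\ref{lem:residue} gives a full valuation $w_i$ of $F_{i-1}/E_{i-1}$ with $\xi(w_i^1,\dots,w_i^d)\neq0$.

So the matrix stays invertible when each $v_{D_l}$ is replaced by $w_i^l$. In particular, the $\tau_i(w_i^l)$ are linearly independent. Let $\ft_i$ be their span over $K$. It is abelian by Lemma~\ref{lem:commute}, applied to an extension of $w_i$ to $F$. The induced map
\[
\cT_i\oplus\dots\oplus\cT_\kappa\to
(\fu_i/\ft_i\oplus\fu_{i+1}\oplus\dots\oplus\fu_\kappa)\otimes\widetilde F
\]
is bijective. Its first component involves only $\cT_i$, and it is the differential of the coset $u_i\exp\ft_i$. This differential is therefore surjective, which proves (2). Its kernel on $\cT_i$ is $\cT_i'$, so $\Psi_i$ is bijective.

Finally, $\td_{E_{i-1}}E_i=d_i+(\dim\fu_i-d_i)=\dim\fu_i$. This gives the last assertions.
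\end{proof}

\section{Constructing solutions}\label{sec:solutions}

We first solve the system with the logarithms of the parameters treated as unknowns.

\begin{proposition}\label{prop:formal}
Suppose that $V$ is rotund and $\dim V=\dim U$. Then there are an integer $r$, a $K$-embedding $\iota\colon K(V)\to\bS_r$, and elements $\ell_1,\dots,\ell_r\in\bS_r$ such that
\[
\iota(u)=J_{\iota|K(Y)}(\ell_1,\dots,\ell_r).
\]
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:valuations}. Put $d_{\kappa+1}=0$, let $w_{\kappa+1}$ be the trivial valuation, and put $r_i=d_1+\dots+d_i$. By induction on $0\leq i\leq\kappa$, we construct compatible embeddings $\iota\colon F_i\to\bS_{r_{i+1}}$ and elements $\ell_1,\dots,\ell_{r_i}\in\bS_{r_{i+1}}$ such that:
\begin{enumerate}
\item[($\alpha$)] the last $d_{i+1}$ components of $\val\circ\,\iota$ on $F_i$ are those of $w_{i+1}$;
\item[($\beta$)] $\iota(u_{A_i})=J_i(\ell_1,\dots,\ell_{r_i})$.
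\end{enumerate}
Here $J_i$ is the polynomial \eqref{eq:J} attached to the embedding $K_{A_i}\subseteq F_{i-1}\to\bS_{r_i}$.

\emph{Extension from $F_{i-1}$ to $E_i$.} For $i=0$, both fields are $K$. Let $i\geq1$. By Remark~\ref{rem:compatible} and ($\beta$) for $i-1$, there is $g\in U_i(\bS_{r_i})$ with
\[
J_i(\ell_1,\dots,\ell_{r_{i-1}},0,\dots,0)=\sigma_i(\iota u_{A_{i-1}})\,g .
\]
We claim that $g\exp\ft_i$ is a generic point of $U_i/\exp\ft_i$ over $\iota(F_{i-1})$.

Consider $v_k=\val_k\circ\,\iota\in A_i^\vee$ for $k\leq r_i$. If $r_{l-1}<k\leq r_l$, then $v_k$ vanishes on $A_{l-1}$ and induces a component of $w_l$ on $M_l$. By Proposition~\ref{prop:valuations}(1), the $v_k$ are linearly independent, and the last $d_i$ of the commuting elements $\tau(v_k)$ form a basis of $\ft_i$.

Put $E'=\iota(F_{i-1})(g\exp\ft_i)$, and choose a representative $g'\in U_i(E')$ of the coset. For indeterminates $\lambda$, we can write
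\[
J_i(\lambda)=\sigma_i(\iota u_{A_{i-1}})\,g'\exp\Bigl(\sum_{k=1}^{r_i}\mu_k\tau(v_k)\Bigr)
\]
with $\mu_k\in\bS_{r_i}(\lambda)$. So $J_i(\lambda)$ is defined over $E'(\mu_1,\dots,\mu_{r_i})$. Lemma~\ref{lem:generic} gives
\[
\td E'\geq\delta(A_i)=\td E_i .
\]
By Proposition~\ref{prop:valuations}(2), this proves the claim. It also shows that $\iota$ extends to an embedding $E_i\to\bS_{r_i}$ that sends $u_i\exp\ft_i$ to $g\exp\ft_i$.

\emph{Extension from $E_i$ to $F_i$.} Put $d=d_{i+1}$. Choose $f_1,\dots,f_d\in F_i$ whose values under $w_{i+1}$ are the standard basis of $\Z^d$. They form a transcendence basis of $F_i/E_i$. Send $f_k$ to $s_{r_i+k}$.

The last $d$ components of $\val$ form a valuation of $\bS_{r_{i+1}}$ that is trivial on $\bS_{r_i}$. It induces $w_{i+1}$ on $E_i(f_1,\dots,f_d)$. The field $\bS_{r_{i+1}}$ is algebraically closed, and all extensions of a valuation to a normal extension are conjugate. So we can extend $\iota$ to $F_i$ in such a way that ($\alpha$) holds.

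For $i=0$, condition ($\beta$) is empty. For $i\geq1$, the element $\iota(u_i)$ lies in the coset $g\exp\ft_i$. Hence
\[
\iota(u_i)=g\exp\Bigl(\sum_{r_{i-1}<k\leq r_i}\ell_k\tau(v_k)\Bigr)
\]
for unique $\ell_k\in\bS_{r_{i+1}}$, and this gives ($\beta$). The case $i=\kappa$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:ab} shows that (a) and (b) are equivalent, and (c) implies (b). Assume (a). The transversal points form a dense open subset of $V$. So it suffices to show that every dense open set $V^\circ\subseteq V$ meets $\Gamma$. If $\dim U=0$, then $M=0$, and $V=\Gamma$ is a point. Suppose that $\dim U\geq1$.

Rotundity for $A=M$ gives $\dim V\geq\dim U$. We reduce to the case of equality by the usual hyperplane argument; compare \cite{Kir1}. Suppose that $\dim V>\dim U$, and let $V'$ be a very general hyperplane section for an embedding of $V$ in affine space. It is irreducible and meets $V^\circ$. Given a dominant rational map $V\dashrightarrow W$, the image of $V'$ has dimension $\min(\dim W,\dim V-1)$. Since $K$ is uncountable, we can impose this for countably many maps at once.

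Apply this to the nonconstant monomials in the $x_i$ and $1-x_i$. It shows that the closure of the projection of $V'$ has the same space $M$ as $Y$, and hence the same groups $U$ and $U_A$. Apply it also to the maps defined by the fields $K_A(u_A)$. It shows that $V'$ is rotund. By induction, we may assume that $\dim V=\dim U$.

Take $\iota$ and $\ell_1,\dots,\ell_r$ from Proposition~\ref{prop:formal}. Since $\iota$ is a field embedding, it defines a point of $V^\circ(\bS_r)$. Its value $(x,u)$ at any small point lies in $V^\circ(K)$ and satisfies
\[
u=J_{\iota|K(Y)}(\ell_1,\dots,\ell_r),\qquad
j(x)c^{-1}=J_{\iota|K(Y)}(\log s_1,\dots,\log s_r).
\]
By Proposition~\ref{prop:logeq}, there is a small point at which $\log s_k=\ell_k$ for all $k$. At this point, $(x,u)\in V^\circ\cap\Gamma$.
\end{proof}

\section{Applications}\label{sec:applications}

For smooth $Y$, we call the kernel of $du\,u^{-1}-\Omega$ on a tangent space of $Y\times U$ the \emph{horizontal space}. It projects isomorphically to the tangent space of $Y$.

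\begin{proof}[Proof of Corollary~\ref{cor:image}]
For $m$ large enough, the map $(f_1,\dots,f_d)$ is the restriction to $\Gamma$ of a morphism $f\colon Y\times U\to\mathbb A^d$. By the independence hypothesis, $(\mathrm{pr}_Y,f)\colon Y\times U\to Y\times\mathbb A^d$ is dominant. Let $P$ be the open set on which this map is smooth and $df$ is bijective on the horizontal space. It is nonempty, because $df_1\wedge\dots\wedge df_d\neq0$.

The set $f(P)$ is open. For $b\in f(P)$, let $V$ be a component of $P\cap f^{-1}(b)$. Then $V$ is smooth over $Y$, so it dominates $Y$. Its tangent spaces are complementary to the horizontal spaces, so its points are transversal. By Theorem~\ref{thm:main}, $V$ meets $\Gamma$.
\end{proof}

\begin{remark}
The independence hypothesis cannot be omitted. The map $(x_1,x_2)\mapsto(x_1,x_2\log x_1)$ has nonzero Jacobian. It omits the Zariski dense set of pairs $(\zeta,b)$ in which $\zeta$ is a root of unity and $b\neq0$.
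\end{remark}

In the following examples, $Y=X^n$, $U=G$ and $c=1$. The functions on $G$ that pull back to $\Li_k(x_i)$ belong to a system of affine coordinates. We denote them by $y_{ik}$. On the horizontal spaces, $dy_{ik}=y_{i,k-1}\,dx_i/x_i$ for $k\geq2$.

\begin{example}
For all $a_2,\dots,a_{n+1}\in\C_p$, the solutions of
\[
\Li_k(x_1)+\dots+\Li_k(x_n)=a_k\qquad(2\leq k\leq n+1)
\]
are Zariski dense in $X^n$. Indeed, the equations $\sum_iy_{ik}=a_k$ define an irreducible variety $V$ that dominates $X^n$. Their horizontal Jacobian is $\det(y_{ik})_{1\leq i,k\leq n}/(x_1\cdots x_n)$. On $V$, the first column of this matrix is arbitrary, and only the sums of the other columns are prescribed. So the determinant is not identically zero, and (b) holds.
\end{example}

\begin{example}
The equation
\[
\Li_2(\Li_2(x))=x\,\Li_2(\Li_3(x))
\]
has infinitely many solutions in $\C_p$. It corresponds to the irreducible variety over $X^3$ given by
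\[
y_{12}=x_2,\qquad y_{13}=x_3,\qquad y_{22}=x_1y_{32}.
\]
Up to sign, its horizontal Jacobian is
\[
\frac{y_{11}y_{21}}{x_1x_2}-y_{32}-\frac{y_{12}y_{31}}{x_3},
\]
which does not vanish identically on the variety.
\end{example}

\begin{thebibliography}{99}

\bibitem{Asl} V.~Aslanyan, \emph{Modular existential closedness}, arXiv:2610.35409.

\bibitem{AK} V.~Aslanyan and J.~Kirby, \emph{Blurrings of the $j$-function}, Q. J. Math. \textbf{73} (2022).

\bibitem{AKM} V.~Aslanyan, J.~Kirby and V.~Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023).

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{Ber} V.~Berkovich, \emph{Integration of one-forms on $p$-adic analytic spaces}, Ann. of Math. Stud. 162, Princeton University Press, 2007.

\bibitem{Bes} A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math. Ann. \textbf{322} (2002), 19--48.

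\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{BM} W.~D.~Brownawell and D.~Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. \textbf{95} (2017).

\bibitem{Col} R.~Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982), 171--208.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Dri} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{EV} S.~Eterovi\'c and F.~Vermeulen, \emph{Hensel minimality, $p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.

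\bibitem{Fur1} H.~Furusho, \emph{$p$-adic multiple zeta values I. $p$-adic multiple polylogarithms and the $p$-adic KZ equation}, Invent. Math. \textbf{155} (2004), 253--286.

\bibitem{Fur2} H.~Furusho, \emph{$p$-adic multiple zeta values II. Tannakian interpretations}, Amer. J. Math. \textbf{129} (2007), 1105--1144.

\bibitem{Gal} F.~Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. \textbf{29} (2023).

\bibitem{Has} D.~Hast, \emph{Functional transcendence for the unipotent Albanese map}, Algebra Number Theory \textbf{15} (2021).

\bibitem{Hir} H.~Hirai, \emph{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019).

\bibitem{KL} E.~Katz and D.~Litt, \emph{$p$-adic iterated integration on semistable curves}, arXiv:2202.05340.

\bibitem{Kim} M.~Kim, \emph{The motivic fundamental group of $\mathbf P^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. \textbf{161} (2005), 629--656.

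\bibitem{Kir1} J.~Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. \textbf{15} (2009), 445--486.

\bibitem{Kir2} J.~Kirby, \emph{Blurred complex exponentiation}, Selecta Math. \textbf{25} (2019).

\bibitem{MM} V.~Mantova and D.~Masser, \emph{Polynomial-exponential equations: some new cases of solvability}, Proc. Lond. Math. Soc. \textbf{129} (2024).

\bibitem{Unv} S.~\"Unver, \emph{Drinfel'd--Ihara relations for the crystalline Frobenius}, arXiv:math/0310386.

\bibitem{Zil} B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

\end{thebibliography}

\end{document}
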